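# Spectral tails of asymmetric networks: the single-defect law, balanced signs and infinite degree variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrum of a sparse asymmetric network has a tail along the real axis, and this tail decides linear stability. Valigi, Baron, Neri, Biroli and Cammarota derived its form from a single-defect approximation. We prove the resulting law for bounded weights on graphs with Poisson, geometric and power-law degrees, uniformly from a large constant up to the leading eigenvalue. We also prove it in two regimes where the approximation was reported to fail. If antagonistic links dominate, the tail is Gaussian for every degree exponent $\gamma>5/2$, including those with infinite variance. If the signs balance and $\gamma>3$, the integrated tail decays as $\omega^{-4(\gamma-1)}$. For the Gaussian tails with finite degree variance we also determine the prefactor and the leading eigenvector.

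## 1. Introduction

The linear stability of an ecosystem or a neural circuit depends on the rightmost eigenvalue of its interaction matrix [1]. On a sparse network this eigenvalue often lies in a tail far outside the bulk.

For symmetric matrices such tails come from nodes of high degree. They were computed in [2] and, through the single-defect approximation, in [3, 4]. Rigorous results at the spectral edge cover Erdős–Rényi graphs [5–7] and inhomogeneous graphs [8, 9]. These proofs rely on self-adjointness.

For asymmetric matrices the signs of the products $J_{ij}J_{ji}$ matter [10–12]. Valigi et al. [13] argued that a node with a large effective degree $\Phi_i=\sum_jJ_{ij}J_{ji}$ produces an eigenvalue near $\sqrt{\Phi_i}$. They deduced the tails up to fitted constants, and found a crossover from algebraic to Gaussian decay on power-law graphs. Their derivation assumes that defects do not interact. They report that it breaks down when the degree variance diverges, and when the signs balance on a power-law graph.

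We know of no earlier proof for mixed signs. On a power-law graph both the matrix and its symmetric part have norm equal to a power of $N$, while the predicted leading eigenvalue can be of order $\sqrt{\ln N}$. Moreover, eigenvalues of non-normal matrices are unstable under perturbation.

We improve on [13] in three ways.

- We prove the tail law for the finite matrix, all the way to the spectral edge.
- We extend it to antagonistic networks with $5/2<\gamma\le3$, and to balanced signs.
- We replace the fitted constants by exact ones for geometric and power-law degrees with finite variance.

The proof uses the cavity equations [14] inside an exact determinant identity. This identity is a version of Anantharaman's Ihara-type formula [15], modified to allow defects. Walks are counted in the manner of [16], and subgraph probabilities are bounded by McKay's switching method [17].

Section 2 defines the model and Section 3 states the results. Section 4 evaluates them for weights $\pm1$. Section 5 gives the general argument, with auxiliary proofs in the appendices.

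## 2. The weighted network model

Degrees $d_1,\dots,d_N$ are drawn independently from a law $P_{\rm deg}$ with mean $p$. They are conditioned to be graphical and at most $N^{1/2-\alpha}$, where $\alpha\in(0,1/4)$ is fixed. The graph $\mathcal G$ is uniform among simple graphs with these degrees.

Each link carries an independent pair $(J_{ij},J_{ji})$ with a fixed law on $[-1,1]^2$. We set $M_{ij}=J_{ij}$ on links and $M_{ij}=0$ elsewhere. A link is *reinforcing* if $w_{ij}=J_{ij}J_{ji}$ is positive and *antagonistic* if it is negative. We assume $\mathbb P(w>0)>0$ and put $m=\mathbb Ew$.

| Ensemble | Degree law | Conditions |
|---|---|---|
| Po | Poisson | none |
| Ge | geometric on $\{0,1,\dots\}$ | none |
| P− | $P_{\rm deg}(d)\sim Ad^{-\gamma}$ | $m<0$, $\gamma>5/2$ |
| P0 | $P_{\rm deg}(d)\sim Ad^{-\gamma}$ | $m=0$, $\gamma>3$ |
| P+ | $P_{\rm deg}(d)\sim Ad^{-\gamma}$ | $m>0$, $\gamma>3$ |

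We call the first three ensembles *fast* and the last two *slow*, after the decay of their spectral tails.

For $\gamma>3$ we take $\alpha<\frac12-\frac1{\gamma-1}$. Then, as in Po and Ge, the degree cutoff removes an event of probability $o(1)$. For $\gamma\le3$ it is a true structural cutoff.

Up to an exponentially unlikely event, being graphical just means having an even sum. Hence any fixed number of degrees have, uniformly below the cutoff, $1+o(1)$ times the product law.

## 3. Tail eigenvalues and the effective degree

### 3.1 Quantities of interest

Let $z_1,\dots,z_N$ be the eigenvalues of $M$, and let $\lambda_{\max}=\max_i\operatorname{Re}z_i$. Define

$$\bar\rho(\omega)=\frac1N\mathbb E\,\#\{i:\operatorname{Re}z_i>\omega\},\qquad \Phi_v=\sum_{u\sim v}w_{vu},\qquad T(s)=\mathbb P(w_1+\dots+w_d>s).$$

Here $d\sim P_{\rm deg}$ and the $w_i$ are independent copies of $w$.

Chernoff's bound and exponential tilting give

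$$-\ln T(s)\sim \frac{s\ln s}{w_+}\quad(\text{Po}),\qquad -\ln T(s)\sim\xi s\quad(\text{Ge, P−}).\tag{1}$$

Here $w_+=\operatorname{ess\,sup}w$. The rate $\xi>0$ solves $\mathbb Ee^{\xi w}=1+1/p$ in Ge and $\mathbb Ee^{\xi w}=1$ in P−. In these two ensembles, adding a bounded number of reinforcing links costs a bounded factor, so

$$T(s-1)\le C\,T(s).\tag{2}$$

In the slow ensembles, the law of large numbers and the central limit theorem, dominated by Hoeffding's inequality, give

$$T(\omega^2)\sim A_*\,\omega^{-\beta(\gamma-1)}.\tag{3}$$

In P+ we have $\beta=2$ and $A_*=Am^{\gamma-1}/(\gamma-1)$. In P0 we have $\beta=4$ and $A_*=A\,\mathbb E[Z_+^{2\gamma-2}]/(\gamma-1)$, with $Z\sim\mathcal N(0,\mathbb Ew^2)$.

### 3.2 Results

Statements about $\bar\rho$ hold as $\omega\to\infty$, uniformly over all $N$ with $NT(\omega^2)\ge a$, for any fixed $a>0$.

**Theorem 1.** *In all five ensembles, for every $\eta>0$ and all large $\omega$,*

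$$T\big((1+\eta)\omega^2\big)\le\bar\rho(\omega)\le T\big((1-\eta)\omega^2\big).$$

*Moreover, $\lambda_{\max}^2/\max_v\Phi_v\to1$ in probability. In particular:*

- *In Po, $\ln\bar\rho\sim-(2/w_+)\,\omega^2\ln\omega$ and $\lambda_{\max}^2\sim w_+\ln N/\ln\ln N$.*
- *In Ge and P−, $\ln\bar\rho\sim-\xi\omega^2$ and $\lambda_{\max}^2\sim\xi^{-1}\ln N$.*
- *In P0 and P+, $\bar\rho\sim A_*\omega^{-\beta(\gamma-1)}$. The variable $\lambda_{\max}/(A_*N)^{1/(\beta(\gamma-1))}$ has the limiting distribution function $\exp(-x^{-\beta(\gamma-1)})$.*

**Theorem 2.** *Consider Ge, or P− with $\gamma>3$, and let $\kappa=\mathbb E[d(d-1)]/p$. For every $\eta>0$,*

$$(1-o(1))\,T(\omega^2-m\kappa+\eta)\le\bar\rho(\omega)\le(1+o(1))\,T(\omega^2-m\kappa-\eta).$$

*Moreover, $\lambda_{\max}^2-\max_v\Phi_v\to m\kappa$ in probability.*

*In P− with $5/2<\gamma<3$, we have $\ln\bar\rho(\omega)=\ln T(\omega^2)+O(\omega^{6-2\gamma})$. For $\gamma=3$ the error is $O(\ln\omega)$.*

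**Theorem 3.** *Consider Ge, or P− with $\gamma>3$, and fix $\eta>0$. Consider the event that some node $v$ has $\Phi_v\ge\Phi_u+\eta$ for all $u\ne v$. On this event, outside a set of probability $o(1)$, $\lambda_{\max}$ is a simple eigenvalue. Its right eigenvector, normalised by $r_v=1$, satisfies*

$$\Big\|r-e_v-\lambda_{\max}^{-1}\sum_{j\sim v}J_{jv}e_j\Big\|_2=o(1).$$

*Its inverse participation ratio $\|r\|_4^4/\|r\|_2^4$ is therefore $\big(1+\sum_jJ_{jv}^2/\Phi_v\big)^{-2}+o(1)$.*

The shift $m\kappa$ and the last formula were predicted in [13].

## 4. Example: weights of constant magnitude

Let $|J_{ij}|=1$, and let each link be antagonistic with probability $\epsilon<1$. Then $m=1-2\epsilon$. Put

$$\Delta=\sqrt{1-\frac{4\epsilon(1-\epsilon)p^2}{(p+1)^2}},\quad e^{\xi}=\frac{(1+\Delta)(p+1)}{2(1-\epsilon)p}\quad(\text{Ge}),$$

$$\Delta=2\epsilon-1,\quad e^\xi=\frac{\epsilon}{1-\epsilon}\quad(\text{P−}).$$

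Tilting by $e^{\xi w}$ turns the partial sums of the $w_i$ into a simple random walk with drift $\Delta$. This walk visits a large level $k$ on average $1/\Delta$ times, at times close to $k/\Delta$.

Let $\omega^2-m\kappa$ stay at a fixed distance from the integers, and put $k=\lceil\omega^2-m\kappa\rceil$. Theorem 2 gives

$$\bar\rho(\omega)\sim\frac{e^{-\xi k}}{1-e^{-\xi}}\times\begin{cases}\dfrac1{(p+1)\Delta}&\text{in Ge},\\[2mm] A\Delta^{\gamma-1}k^{-\gamma}&\text{in P− with }\gamma>3.\end{cases}$$

The integrated tail is thus a staircase in $\omega^2$. The smooth densities of [13] describe its coarse-grained shape. When the largest effective degree is attained only once, Theorem 3 gives the limiting inverse participation ratio $\Delta^2/(1+\Delta)^2$.

For power-law degrees with $\epsilon=1/2$ and $\gamma>3$, Theorem 1 gives

$$\bar\rho(\omega)\sim\frac{2^{\gamma-2}A\,\Gamma(\gamma-\frac12)}{(\gamma-1)\sqrt\pi}\;\omega^{-4(\gamma-1)}.$$

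The leading eigenvalue is then of order $N^{1/(4\gamma-4)}$. So single defects still determine the tail at the balance point.

## 5. General theory

### 5.1 Estimates for the random graph

Put $\tau=\omega/1.04$. We work in the half-plane $\operatorname{Re}z>\tau$ and write $R=|z|$.

In the fast ensembles we assume only $T(\omega^2)\ge N^{-2}$, so $\tau^2\le C\ln N$. In the slow ones we assume $NT(\omega^2)\ge a$, so $\tau^\beta\le C\sqrt N$.

The parameters $L,K,\delta,\eta_0,\Lambda$ below are fixed before $\omega\to\infty$. Constants $C,c>0$ may depend on them, except that in a bound $C\delta$ the constant does not depend on $\delta$.

If $0\le F(d)\le Cd^2$, Chernoff's bound and the degree cutoff give

$$\frac1N\sum_uF(d_u)\le C\,\mathbb EF(d)+N^{-\alpha},\tag{4}$$

except with probability $e^{-cN^\alpha}$. We use (4) for polynomially many functions $F$. The empirical mean degree and degree frequencies also converge, with a stretched-exponential failure probability. We discard all these exceptional sequences, and write $\mathbb P_d,\mathbb E_d$ for conditioning on the degrees.

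**Lemma 1.** *Let $S=\sum_ud_u$, and let $\mathcal F$ be a graph on the nodes with at most $2\sqrt N$ edges. Then*

$$\mathbb P_d(\mathcal F\subset\mathcal G)\le\Big(\frac{1+CN^{-2\alpha}}S\Big)^{|\mathcal F|}\prod_v\frac{d_v!}{(d_v-\deg_{\mathcal F}v)!}\le\bar P(\mathcal F):=\prod_{uv\in \mathcal F}\frac{C_1d_ud_v}N .$$

*Now let $|\mathcal F|\le\sqrt N$ and $0\le b_u\le\bar b$. Put $Y=\sum_{u\sim v,\,uv\notin\mathcal F}b_u$ and $\bar Y=C_1d_vN^{-1}\sum_ud_ub_u$. Then, for $t,s>0$,*

$$\mathbb E_d\big[1_{\mathcal F\subset\mathcal G}\,e^{tY}\big]\le\bar P(\mathcal F)\,e^{\bar Y(e^{t\bar b}-1)/\bar b},\qquad \mathbb P_d(\mathcal F\subset\mathcal G,\,Y\ge s)\le\bar P(\mathcal F)\Big(\frac{e\bar Y}s\Big)^{s/\bar b}.\tag{5}$$

From now on all walks are non-backtracking. Given node weights $g_u\ge0$, a walk $\Gamma=(v_0,\dots,v_\ell)$ has weight $g(\Gamma)=g_{v_1}\cdots g_{v_{\ell-1}}$. We write $\bar P(\Gamma)$ for $\bar P$ of its edge set.

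**Lemma 2.** *Let the $g_u$ depend only on the degrees. Put*

$$\theta=\frac1N\sum_ud_u^2g_u,\qquad\vartheta=\max\big(\theta,\max_ug_u\big),\qquad\Theta_\ell=C\theta(C\vartheta)^{\ell-2}.$$

*For $2\le\ell\le3\ln N$, the sum of $g(\Gamma)\bar P(\Gamma)$ over walks of length $\ell$ in the complete graph is at most:*

1. *$\Theta_\ell\,d_vd_{v'}/N$ for walks from $v$ to $v'\neq v$ that visit neither node in between;*
2. *$\Theta_\ell\,d_v/\sqrt N$ for walks from $v$ that end at a node already visited and do not return to $v$ before the last step;*
3. *$\Theta_\ell N^2$ for all walks.*

Both lemmas are proved in Appendix A.

### 5.2 Defects and cavity fields

We define a set $X=X_1\cup X_2$ of defects. The nodes in $X_1$ produce the tail, and those in $X_2$ are much rarer irregularities. Put

$$Q_v=\sum_{u\sim v}\min(1,d_u/\tau^2).$$

*Fast ensembles.* Let $\bar m=|m|$ in P− and $\bar m=1$ otherwise. Set

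$$D_v=\Big(1+\frac{\sqrt{d_v}}R\Big)\Big(\tau+\big|R-\sqrt{\bar md_v}\big|\Big),\qquad g_v=\frac K{D_v},\qquad b_v=g_v\Big(\frac{2d_v}{R^2}+\frac{\sqrt{Kd_v}}R\Big).$$

The weight $g_v$ peaks where an antagonistic hub resonates, at $R^2\approx\bar md_v$. Call $v$ *regular* if

- (a) $|\Phi_v+\bar md_v|\le L\tau\sqrt{d_v}$;
- (b) $\sum_{u\sim v}b_u(R)\le\delta\tau(1+d_v/R^2)$ for all $R\ge\tau$.

Let $X_2$ be the set of irregular nodes, and $X_1$ the set of regular nodes with $\Phi_v>0.99\tau^2$. By (a), nodes in $X_1$ have $d_v\le C\tau^2$.

*Slow ensembles.* Put $g_v=2/R$ and $d_*=\tau^{\beta-\eta_0}$, with $\eta_0>0$ small. Let $X_1=\{v:d_v>d_*\}$. Let $X_2$ consist of the other nodes with $|\Phi_v|>\tau^2/8$ or $Q_v>\tau^2/100$.

We solve the cavity equations with each defect acting as a leaf on its neighbours:

$$G_{u\to v}=\frac1z\quad(u\in X),\qquad G_{u\to v}=\frac1{z-\sum_{k\sim u,\,k\ne v}w_{uk}G_{k\to u}}\quad(u\notin X).\tag{6}$$

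For every node put $h_v=z-\sum_{k\sim v}w_{vk}G_{k\to v}$.

**Lemma 3.** *Given $L$, take $K$ large and then $\delta$ small. Then (6) has a solution that is holomorphic on $\operatorname{Re}z>\tau$ and near infinity, and real on the real axis. For $u\notin X$ it satisfies $|G_{u\to v}|\le g_u$ and $|h_u|\ge1/g_u$.*

*In the fast ensembles, each $v\in X_1$ has a real number $\lambda_v\ge1.01\tau$ with*

$$\big|\lambda_v-\max(\sqrt{\Phi_v},1.01\tau)\big|\le C\delta\tau,\qquad |h_v(z)|\ge\tfrac12|z-\lambda_v|\quad\text{for }\operatorname{Re}z\ge1.01\tau.$$

*If $\lambda_v>1.01\tau$, it is a simple zero of $h_v$.*

**Lemma 4.** *There is $\zeta\in(0,1]$ with $\theta(R)\le CR^{-\zeta}$ for all $R\ge\tau$. For large $L$ there is also a function $\varpi$ with $\mathbb E[d\,\varpi(d)]\le T(\tau^2)^2$ and*

$$\mathbb P_d(\mathcal F\subset\mathcal G,\ v\in X_2)\le\bar P(\mathcal F)\,\varpi(d_v)$$

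*whenever $|\mathcal F|\le3\ln N$ and $\deg_{\mathcal F}v\le2$.*

These lemmas are proved in Appendix B.

We also need an expansion around a defect. Write $zh_v=z^2-\Phi_v-\Sigma_v(z)$, where

$$\Sigma_v=\sum_{j\sim v}w_{vj}(zG_{j\to v}-1).$$

All fields are $O(1/R)$ in the slow ensembles, and also in the fast ones when $R\le C\tau$. Let $\sigma$ be the sum in the denominator of (6). The identity $zG-1=\sigma G$ then gives $|zG_{u\to v}-1|\le C\min(1,d_u/R^2)$. Hence

$$|\Sigma_v|\le CQ_v.\tag{7}$$

Nodes of degree at most $\sqrt\tau$ are never defects. For $1\le B\le\sqrt\tau$, the identity $zG-1=\sigma/z+\sigma^2G/z$ therefore gives

$$|z^2\Sigma_v-\Psi_v|\le CV_v,\qquad \Psi_v=\sum_{j\sim v,\ d_j\le B}w_{vj}(\Phi_j-w_{vj}),\tag{8}$$

where

$$V_v=\sum_{j\sim v,\ d_j>B}d_j+\tau^{-2}\sum_{j\sim v,\ d_j\le B}\Big(B^2+\sum_{k\sim j,\ k\neq v}d_k\Big).$$

If the degree variance is finite, Lemma 1 and (4) give

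$$\mathbb E_dV_v\le Cd_v\big(\mathbb E[d^2;d>B]+N^{-\alpha}+B^2/\tau^2\big).\tag{9}$$

### 5.3 Interactions between defects

For $v\in X$, let $n_v$ be the number of its neighbours in $X$. Let $W_v(R)$ be the total weight of the walks in $\mathcal G$ of length at least two that start in $X$, end at $v$, and avoid $X$ in between.

Moving $R$ by $O(\tau)$ changes each $g_u$ by a bounded factor. So Lemma 2 also applies to the supremum of $g_u$ over such a range. This lets us pass from a grid of values of $R$ to all values.

*Long walks.* Let $Z_\ell$ be the total weight of all walks of length $\ell$ in $\mathcal G$, and put $\ell_0=\lceil\ln N\rceil$. By Lemma 4, $C\vartheta\le e^{-30}$ for large $\tau$. Lemma 2 then gives

$$\mathbb E_d\sum_{\ell=\ell_0}^{2\ell_0}Z_\ell\le CN^{-28}.$$

Except with probability $CN^{-17}$, this sum is therefore at most $N^{-10}$ for all $R\in[\tau,N]$. Longer walks are controlled by $Z_{\ell+\ell'-1}\le Z_\ell Z_{\ell'}$. For $R>N$ we have $Z_\ell\le N^2(C\sqrt N/R)^{\ell-1}$. Thus, on an event $\mathcal A$ of probability at least $1-CN^{-17}$,

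$$\sum_{\ell\ge\ell_0}Z_\ell(R)\le CN^{-9}/R\qquad\text{for all }R\ge\tau.\tag{10}$$

*Short walks.* In the slow ensembles put $t(d)=1_{d>d_*}$. In the fast ones put

$$t(d)=1_{d\le C\tau^2}\,\mathbb P(w_1+\dots+w_d>0.99\tau^2-2).$$

Two nodes share at most one link, so $\mathbb P(v,v'\in X_1\mid\mathcal G)\le t(d_v)t(d_{v'})$ for $v\ne v'$.

Now sum over walks between defects with Lemmas 2 and 4, and average over the degrees. With $\mathfrak t=\mathbb E[d\,t(d)]$, this gives

$$\mathbb E\,1_{\mathcal A}\Big[\sum_{v\in X}\big(n_v+R^{\zeta}W_v(R)\big)+\sum_{v\in X_2}d_v\Big]\le C\mathcal E,\tag{11}$$

where

$$\mathcal E=N\mathfrak t^2+\sqrt N\,\mathfrak t+NT(\tau^2)^2+N^{-9}.$$

The four terms come from distinct endpoints in $X_1$, closed walks, endpoints in $X_2$, and long walks.

In the fast ensembles, (1) gives $\mathfrak t\le T(\omega^2)^{0.915}$, since $0.99/1.04^2>0.915$. In the slow ones, $\mathfrak t\le Cd_*^{2-\gamma}\le C\tau^{\beta+\gamma\eta_0}T(\tau^2)$. Hence

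$$\mathcal E\le NT(\omega^2)^{1.16}\quad\text{(fast)},\qquad \mathcal E\le C\tau^{2\gamma\eta_0}NT(\tau^2)\quad\text{(slow)}.\tag{12}$$

### 5.4 Reduction of the characteristic polynomial

Work on $\mathcal A$. Introduce an unknown $r_v$ for each node and an unknown $f_{u\to v}$ for each directed link. Consider the linear system with rows

$$h_vr_v-\sum_{k\sim v}J_{vk}f_{k\to v},\qquad f_{u\to v}-r_u+G_{u\to v}J_{uv}r_v.\tag{13}$$

Eliminating $f$ leaves $(z-M)r$, so this system has determinant $\det(z-M)$.

On each link, simultaneously add to row $(u\to v)$ the multiple $G_{u\to v}J_{uv}$ of row $(v\to u)$, and conversely. This multiplies the determinant by

$$q_{uv}=1-w_{uv}G_{u\to v}G_{v\to u}=1+O(\tau^{-2}).$$

For $u\notin X$, also add $G_{u\to v}$ times row $u$ to row $(u\to v)$, and use $G_{u\to v}h_u=q_{uv}$. The link rows become

$$f_{u\to v}-G_{u\to v}\sum_{k\sim u,\,k\ne v}J_{uk}f_{k\to u}\quad(u\notin X),\qquad f_{u\to v}-q_{uv}r_u+\frac{J_{uv}}zf_{v\to u}\quad(u\in X).\tag{14}$$

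Each $r_u$ with $u\notin X$ now occurs only in row $u$, and contributes the factor $h_u$.

The first family in (14) has a diagonal block $I-B_0$. Its Neumann series is a sum over walks, and converges by (10). We use it to eliminate all $f_{u\to v}$ with $u\notin X$. Finally, we substitute $f_{v\to u}=q_{uv}r_v+\tilde f_{v\to u}$ for $v\in X$.

This leaves a matrix $\mathcal Z(z)$, indexed by the defects and their outgoing links, with

$$\det(z-M)\prod_{uv\in\mathcal G}q_{uv}=\det(I-B_0)\prod_{u\notin X}h_u\cdot\det\mathcal Z.\tag{15}$$

The zeros of $\det\mathcal Z$ in the half-plane are therefore the eigenvalues of $M$ there, with multiplicity.

We compare $\det\mathcal Z$ with a product of single-defect factors:

- for $v\in X_2$, put $\hat h_v=z$;
- for $v\in X_1$ in the fast ensembles, put $\hat h_v=h_v$;
- for $v\in X_1$ in the slow ensembles, put $\hat h_v=z-\Phi_v/z$ and $\lambda_v=\sqrt{\max(\Phi_v,0)}$.

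Let $H=\det\mathcal Z/\prod_{v\in X}\hat h_v$. Since $M$ and $B_0$ have zero diagonal, (15) gives $H=1+O(z^{-2})$ at infinity.

Row $v$ of $\mathcal Z$ is the sum of three parts. The first is the diagonal entry $h_v$. The second comes from links inside $X$; it is off-diagonal and has squared Euclidean norm at most $5n_v$. The third comes from longer walks and has $\ell^1$ norm at most $3W_v$.

The rows $(v\to u)$ have the same structure, with diagonal entry $1$ and an extra factor $1/R$ in the other two parts. Hadamard's inequality therefore gives

$$\ln|H|\le\sum_{v\in X}\Big[\frac{|h_v-\hat h_v|+3W_v}{|\hat h_v|}+\frac{n_v}2\ln\Big(1+\frac5{|\hat h_v|^2}\Big)+\frac{3n_v}{R^2}+\frac{3W_v}R\Big].\tag{16}$$

This bound is one-sided. The next lemma, proved in Appendix C, shows that one side suffices because the poles of $H$ are real. Let $\Omega=\{1.01\tau<\operatorname{Re}z<2\Lambda\tau\}$.

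**Lemma 5.** *Let $H$ be meromorphic on $\operatorname{Re}z>1.01\tau$, with $H=1+O(z^{-2})$ at infinity. Suppose its zeros minus its poles form the measure $\mu-\nu$, where $\mu,\nu$ are finite counting measures and $\nu$ is supported on the real axis. Let $\phi\in C^2(\mathbb R)$ vanish below $1.03\tau$ and be affine above $2\tau$. For $k>2$ and $\Lambda\ge2$,*

$$\Big|\int\phi(\operatorname{Re}z)\,d(\mu-\nu)\Big|\le C_k\Lambda^{2k-2}\|\phi''\|_\infty\Big(\iint_\Omega\ln^+|H|+\Lambda\tau\int_{\lambda>\Lambda\tau}\lambda\,d\nu\Big).$$

*The constant depends only on $k$.*

**Proposition 6.** *Let $\phi\in C^2(\mathbb R)$ vanish below $1.03\tau$ and be constant above $2\tau$. Then*

$$\mathbb E\Big|\sum_i\phi(\operatorname{Re}z_i)-\sum_{v\in X_1}\phi(\lambda_v)\Big|\le\|\phi''\|_\infty\times\begin{cases}NT(\omega^2)^{1.1}&\text{(fast)},\\ o\big(\tau^2NT(\omega^2)\big)&\text{(slow)}.\end{cases}$$

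*Proof.* The complement of $\mathcal A$ contributes at most $CN^{-16}\tau^2\|\phi''\|_\infty$. On $\mathcal A$ we integrate (16) over $\Omega$. Each $|\hat h_v|$ is at least half the distance from $z$ to some pair of conjugate points. So the terms containing $n_v$ integrate to at most $C\tau n_v$.

Consider next the terms containing $W_v$. In the fast ensembles, $\lambda_v\le C\tau$. On $|\operatorname{Im}z|\le\tau$ we replace $W_v$ by its supremum, and $1/|\hat h_v|$ integrates to at most $C\tau$. On the rest of $\Omega$ we have $|\hat h_v|\ge cR$, and $R^{-1-\zeta}$ is integrable.

In the slow ensembles we use $W_v(R)\le(\tau/R)W_v(\tau)$ and $\iint_\Omega(R|\hat h_v|)^{-1}\le C$.

For $v\in X_2$ we have $|h_v-z|\le\sum_{u\sim v}(g_u+1/R)$. Cauchy–Schwarz gives $\iint_\Omega(g_u+1/R)/R\le C$, so this term contributes at most $Cd_v$.

By (11), all these terms have total expectation at most $C\tau\mathcal E$. In the fast ensembles there are no other terms, and we choose $\Lambda$ so that every $\lambda_v\le\Lambda\tau$. Lemma 5 and (12) then prove the claim.

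In the slow ensembles it remains to bound $|h_v-\hat h_v|=|\Sigma_v|/R$ for $v\in X_1$. Use (8) with $B=\sqrt\tau$. In P+ we have $|\Psi_v|\le Bd_v$. In P0 the products $w_{vj}w_{jk}$ in $\Psi_v$ are orthogonal, so

$$\mathbb E_d|\Psi_v|\le\sqrt{Bd_v}\le d_v/\tau.$$

Together with (9), both cases give $\mathbb E_d(|\Psi_v|+V_v)\le Cd_v\tau^{4-\beta-\zeta'}$, where $\zeta'=\min(\alpha,(\gamma-3)/2)$. These terms therefore contribute at most

$$C\tau^{2-\beta-\zeta'}N\mathfrak t\le C\tau^{2-\zeta'+\gamma\eta_0}NT(\tau^2).$$

For small $\eta_0$, this quantity and $\tau\mathcal E$ are both $o(\tau^2NT(\tau^2))$.

By (3), the last term in Lemma 5 contributes at most

$$C\Lambda^{2k-\beta(\gamma-1)}\tau^2NT(\tau^2)\|\phi''\|_\infty,$$

with $C$ independent of $\Lambda$. Since $\beta(\gamma-1)>4$, we can choose $k>2$ so that this power of $\Lambda$ is negative. Let $\omega\to\infty$ and then $\Lambda\to\infty$. ∎

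### 5.5 Proof of Theorem 1

We may assume $\eta<0.01$. Apply Proposition 6 to smooth step functions that rise over a small fixed fraction of $\omega$, just below or just above $\omega$. By Lemma 3, the relevant $\lambda_v^2$ equal $(1+O(\delta))\Phi_v$.

For $s$ close to $\omega^2$, the expected number of nodes with $\Phi_v>s$ is $(1+o(1))NT(s)$. All of them lie in $X$, and $\mathbb E|X_2|\le CNT(\tau^2)^2$. For small $\delta$, equations (1) and (3) now give the bounds on $\bar\rho$.

Next let $Y_s=\#\{v:\Phi_v>s\}$, with $s\to\infty$ and $NT(s)\ge a$. Effective degrees of non-adjacent nodes are independent given $\mathcal G$. Among $k$ given nodes, an adjacency has conditional probability $O(N^{-2\alpha})$. Resampling shared weights changes each effective degree by at most $2k$, and $T(s-2k)\le N^{o(1)}T(s)$. Hence

$$\mathbb E\big[Y_s(Y_s-1)\cdots(Y_s-k+1)\big]=(1+o(1))(NT(s))^k.\tag{17}$$

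So $Y_s$ is asymptotically Poisson when $NT(s)$ is bounded, and concentrated when $NT(s)\to\infty$. This determines the stated asymptotics of $\max_v\Phi_v$.

In the slow ensembles, apply Proposition 6 with $\omega$ in a fixed finite grid of multiples of $N^{1/(\beta(\gamma-1))}$. Each error is $o(1)$. Refining the grid gives $\lambda_{\max}^2/\max_v\Phi_v\to1$.

In the fast ensembles take $\omega^2=\inf\{s:NT(s)\le1\}$, so that $T(\omega^2)=N^{-1+o(1)}$. With high probability $X_2$ is empty. Use step functions of width $\tau^{-3}$, placed on a grid of mesh $\tau^{-3}$. The errors in Proposition 6 sum to $N^{-0.1+o(1)}$. Thus, with high probability, for every grid point $x\in[1.03\tau,1.9\tau]$,

$$\#\{i:\operatorname{Re}z_i>x+\tau^{-3}\}\le\#\{v\in X_1:\lambda_v>x\},\tag{18}$$

and likewise with the two families exchanged. In particular,

$$\big|\lambda_{\max}-\max_v\lambda_v\big|\le2\tau^{-3}.$$

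Lemma 3, with $\delta$ arbitrarily small, completes the proof. ∎

### 5.6 Proof of Theorem 2

Put $\bar Q=\mathbb E[d\min(d,\tau^2)]$. It is bounded for finite variance, $O(\ln\tau)$ for $\gamma=3$, and $O(\tau^{6-2\gamma})$ for $\gamma<3$.

If $d_v\le C\tau^2$, then (4) and (5) give $\mathbb E_de^{tQ_v}\le e^{C_t\bar Q}$ for every $t>0$. Given the degrees, $Q_v$ is independent of $\Phi_v$. Whenever $\lambda_v$ is a zero of $h_v$, (7) gives $|\lambda_v^2-\Phi_v|\le CQ_v$.

Split according to the integer part of $Q_v$, use (2), and take $t$ large. For $s=\omega^2+O(1)$ and $n\ge0$, we obtain

$$\mathbb P\big(v\in X_1,\ \max(\Phi_v,\lambda_v^2)>s,\ Q_v\ge n\big)\le CT(s)\,e^{C\bar Q-n}.\tag{19}$$

Conversely, $Q_v\le C\bar Q$ with conditional probability at least $1/2$. So (2) gives

$$\mathbb P(v\in X_1,\lambda_v^2>s)\ge cT(s)e^{-C\bar Q}.$$

Proposition 6, with steps of width $\tau^{-3}$, now proves the claims for $\gamma\le3$.

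Suppose the variance is finite. Condition on the degrees, with $d_v\le C\tau^2$, and on the weights at $v$, listed in a uniformly random order.

By the first bound in Lemma 1, each ordered list of neighbours has probability at most $(1+o(1))\prod_j(d_j/S)$. The list is therefore within $o(1)$, in total variation, of independent samples chosen proportionally to degree.

Fix $B$. Given the graph as well, $\Psi_v$ has variance at most $4Bd_v$ and mean

$$m\sum_{j\sim v,\ d_j\le B}w_{vj}(d_j-1).$$

By Chebyshev's inequality, $\tau^{-2}(\Psi_v-m\kappa_B\Phi_v)\to0$ in probability, where $\kappa_B=\mathbb E[d(d-1);d\le B]/p$. Let $B\to\infty$ and use (8) and (9). Then

$$\sup_{\tau< z\le C\tau}\big|\Sigma_v(z)-m\kappa\Phi_v/z^2\big|\to0$$

in probability, uniformly in the conditioning.

On $\{Q_v<n\}$ we have $\Phi_v/\lambda_v^2\to1$. Combining this with (2) and (19), and letting $n\to\infty$ last, gives

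$$\mathbb P\big(v\in X_1,\ \max(\Phi_v,\lambda_v^2)>s,\ |\lambda_v^2-\Phi_v-m\kappa|>\eta\big)=o(T(s)).\tag{20}$$

Together with Proposition 6, this gives the bounds on $\bar\rho$.

Finally, (2) lets us choose $s$ with $NT(s)$ large but bounded. By (17), $\max_v\Phi_v>s+|m\kappa|+1$ with probability as close to one as we wish. By (20), with high probability every node with $\max(\Phi_v,\lambda_v^2)>s$ satisfies $|\lambda_v^2-\Phi_v-m\kappa|\le\eta$. Equation (18) then gives the claim about $\lambda_{\max}$. ∎

Theorem 3 is proved in Appendix D.

## 6. Conclusion

For bounded weights, the effective degree determines the real spectral tail and the leading eigenvalue in all five ensembles. This remains true for balanced signs, and for antagonistic networks with infinite degree variance down to $\gamma=5/2$.

The value $5/2$ arises because resonant hubs contribute $O(R^{5-2\gamma}\ln R)$ to the branching weight $\theta(R)$. The same exponent is a threshold for the largest adjacency eigenvalue of power-law graphs [8]. We have not proved that it is optimal here, nor removed the structural cutoff for $\gamma\le3$.

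Some predictions of [13] remain unproved. These concern unbounded weights, the prefactor for Poisson degrees, and the participation ratio beyond the cases in Theorem 3.

## Appendix A. Proofs of Lemmas 1 and 2

**Lemma 1.** Let $uv\in\mathcal F$, and take a graph containing $\mathcal F$. Choose an oriented link $xy\notin\mathcal F$, with $x$ outside the closed neighbourhood of $u$ and $y$ outside that of $v$. There are at least

$$S-2|\mathcal F|-2d_{\max}(d_{\max}+1)=S\big(1-O(N^{-2\alpha})\big)$$

choices. Replace $uv,xy$ by $ux,vy$. The result is simple, has the same degrees, and contains $\mathcal F'=\mathcal F\setminus\{uv\}$.

It arises in at most $(d_u-\deg_{\mathcal F'}u)(d_v-\deg_{\mathcal F'}v)$ ways. Induction on $|\mathcal F|$ proves the first bound.

For (5), expand $e^{tY}=\prod_u\big(1+(e^{tb_u}-1)1_{u\sim v}\big)$, with the product over $uv\notin\mathcal F$. Apply the first bound to each term, and use $e^{tb}-1\le(b/\bar b)(e^{t\bar b}-1)$. Optimising over $t$ gives the tail bound. ∎

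**Lemma 2.** Let $I$ be the set of interior nodes of a walk, and $\mathcal F$ its edge set. For $u\in I$, let $k_u\ge2$ count the distinct edges used at its interior visits. Put $j=\sum_{u\in I}(k_u-2)$.

At most two half-edges are not counted by the $k_u$, one at each end of the walk. Each contributes a factor $d/\sqrt N\le1$. Thus

$$\bar P(\Gamma)\le C^\ell\prod_{u\in I}(d_u^2/N)^{k_u/2}\times(\text{end factors}).$$

The end factors are $d_vd_{v'}/N$ in case 1 and at most $d_v/\sqrt N$ in case 2. In case 3 they are at most $1$, and the ends have at most $N^2$ labellings.

Fix the shape of the walk, meaning its class under relabelling. Since $d_u^2/N\le N^{-2\alpha}$, summing over the labels of $I$ gives at most

$$\theta^{|I|}\vartheta^{\ell-1-|I|}N^{-\alpha j}\le\theta\vartheta^{\ell-2}N^{-\alpha j}.$$

To count shapes, classify each step into one of three types:

- It reaches a new node.
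- It reaches an old node along a new edge. There are at most $j/2+2$ such steps, since $|\mathcal F|\le|I|+j/2+1$. Each has at most $\ell+1$ choices.
- It follows an old edge. There are at most $j+4$ choices, since this bounds the degrees in $\mathcal F$.

So there are at most $3^\ell(\ell+1)^{j/2+2}(j+4)^\ell$ shapes. Apply $x\le C'e^{x/C'}$ with $C'=6/\alpha$. For $\ell\le3\ln N$ this gives $(j+4)^\ell\le C^\ell N^{\alpha j/2}$. The sum over $j$ is therefore at most $C^\ell$. ∎

## Appendix B. Proofs of Lemmas 3 and 4

**Lemma 3, fast ensembles.** The definition of $D_u$ gives

$$D_u\ge c\tau(1+d_u/R^2),\qquad g_u\le K/\tau,\qquad b_u\le C/\tau.\tag{21}$$

Let $u\notin X$. Both square roots of $\Phi_u$ are at distance at least $0.005\tau$ from $z$. One of them is at distance at least $(R^2+|\Phi_u|)^{1/2}$. Condition (a) gives $\sqrt{d_u}\le C(\tau+\sqrt{|\Phi_u|})$. Hence

$$|z^2-\Phi_u|\ge c\tau(R+\sqrt{d_u}).$$

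By (a) again,

$$|R^2-\bar md_u|\le|z^2-\Phi_u|+L\tau\sqrt{d_u}\le C|z^2-\Phi_u|.$$

Together these give $|z-\Phi_u/z|\ge c_1D_u$, where $c_1$ does not depend on $K$ or $\delta$. Take $K\ge\max(1,2/c_1)$.

Iterate (6), starting from $G\equiv1/z$. We claim that the bounds

$$|G_{u\to v}|\le K/\tau,\qquad|G_{u\to v}-1/z|\le b_u$$

are preserved. For $u\notin X$, condition (b) and (21) show that the sum $\sigma$ in (6) satisfies

$$|\sigma-\Phi_u/z|\le1/R+\delta\tau(1+d_u/R^2)\le c_1D_u/2$$

if $\delta$ is small. So the new field has modulus at most $g_u$. The same estimate gives $|h_u|\ge1/g_u$. Moreover,

$$|\sigma|\le\min\big(Kd_u/\tau,\ 2d_u/R+\tau\big)\le2d_u/R+\sqrt{Kd_u}.$$

The new field therefore differs from $1/z$ by at most $|\sigma|g_u/R\le b_u$. This proves the claim.

For large $|z|$ the iteration is a contraction. The iterates are holomorphic and uniformly bounded, so Vitali's theorem gives convergence on the whole half-plane.

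Now let $v\in X_1$. Condition (b) gives $|h_v-z+\Phi_v/z|\le C\delta\tau$. Since $\operatorname{Re}(1+\sqrt{\Phi_v}/z)\ge1$, we can write

$$\tilde h(z):=\frac{h_v(z)}{1+\sqrt{\Phi_v}/z}=z-\sqrt{\Phi_v}+e(z),\qquad|e|\le C\delta\tau,$$

and $|h_v|\ge|\tilde h|$. For small $\delta$, Cauchy's estimate gives $|e'|\le1/2$ on $\operatorname{Re}z\ge1.01\tau$.

If $\tilde h(1.01\tau)<0$, let $\lambda_v$ be the real zero of $\tilde h$ above $1.01\tau$. Otherwise put $\lambda_v=1.01\tau$. In both cases

$$|\tilde h(z)|\ge|\tilde h(\lambda_v)+z-\lambda_v|-\tfrac12|z-\lambda_v|\ge\tfrac12|z-\lambda_v|.$$

The stated location of $\lambda_v$ follows from the bound on $e$.

**Lemma 3, slow ensembles.** Use instead the bounds

$$|G_{u\to v}|\le2/R,\qquad|G_{u\to v}-1/z|\le4\min(1,d_u/\tau^2)/R.$$

For $u\notin X$ they imply $|\sigma|\le(|\Phi_u|+1+4Q_u)/R\le R/2$, and also $|\sigma|\le2d_u/R$. They are therefore preserved, and the rest is as before. ∎

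**Lemma 4, slow ensembles.** Finite variance gives $\theta\le C/R$. In P+ the set $X_2$ is empty for large $\tau$. In P0, Hoeffding's inequality and (5) allow $\varpi\le Ce^{-c\tau^{\eta_0}}$. This suffices by (3).

**Lemma 4, fast ensembles.** All three degree laws satisfy $P_{\rm deg}(d)\le Cd^{-\gamma}$ for some $\gamma>5/2$. Choose $0<\zeta<\min(\alpha,2\gamma-5)$.

If $\bar md\notin[R^2/4,4R^2]$, then

$$d^2g\le Cd^{3/2}\min(\sqrt d/R,\ R/\sqrt d)\le Cd^{(3+\zeta)/2}R^{-\zeta}.$$

The remaining degrees contribute to $\mathbb E[d^2g]$ at most

$$CR^{4-2\gamma}\sum_{d\asymp R^2}\frac1{\tau+|R-\sqrt{\bar md}|}\le CR^{5-2\gamma}\ln R.$$

Now (4) gives $\theta\le CR^{-\zeta}$ for $R\le N$. For $R>N$, use $\theta\le Cd_{\max}^2/R$.

In P−, Hoeffding's inequality shows that (a) fails with probability at most $2e^{-L^2\tau^2/2}$. In Po and Ge it can fail only if $d_v>L^2\tau^2/4$. Given the degrees, this event is independent of the graph. For large $L$ it contributes at most $T(\tau^2)^3$ to $\mathbb E[d\,\varpi(d)]$.

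For (b), note that $R^2d_ub_u\le C(d_u^{3/2}+d_u^2g_u)$. This gives $\bar Y\le Cd_v/R^2$ in (5), with $\bar b=C/\tau$. The two possible neighbours of $v$ in $\mathcal F$ contribute only $O(1/\tau)$ to the sum in (b).

It suffices to check (b) on $R\in\tau+\mathbb N$, with the threshold reduced by a constant factor. By (5), its failure has probability, jointly with $\mathcal F\subset\mathcal G$, at most $\bar P(\mathcal F)$ times

$$\sum_{R\in\tau+\mathbb N}\Big(\frac C\tau\min(1,d_v/R^2)\Big)^{c\tau^2}\le C\sqrt{d_v}\,(C/\tau)^{c\tau^2}.$$

Since $\mathbb Ed^{3/2}<\infty$, this suffices in Ge and P−.

In Po we may assume $d_v\le L^2\tau^2/4$. For $d_u\le\tau^2$ we have $b_u\le C\sqrt{d_u}/\tau^2$. So failure of (b) requires at least $c\tau^2$ neighbours of degree above $c\tau^2$. By (4), such nodes carry a fraction at most $e^{-c\tau^2}$ of all half-edges. Equation (5) then gives the bound $e^{-c\tau^4}$, which suffices by (1). ∎

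## Appendix C. Proof of Lemma 5

Rescale so that $\tau=1$, and write $z=x+iy$. Put

$$U=\ln|H|,\qquad I=\iint_\Omega U^+,\qquad F=\int_{\lambda>\Lambda}\lambda\,d\nu.$$

The Laplacian of $U$ is $2\pi(\mu-\nu)$. Jensen's formula in a half-plane reads

$$\int_{\mathbb R}U(t+iy)\,dy=2\pi\int(\operatorname{Re}z-t)_+\,d(\mu-\nu).\tag{22}$$

Indeed, both sides have the same second derivative in $t$, and both vanish for large $t$ because $\ln H=O(z^{-2})$.

Splitting $\phi''$ into positive and negative parts, we may assume that $\phi$ is convex and $\|\phi''\|_\infty\le1$. Integrating (22) against $\phi''$ gives the upper bound $\int\phi\,d(\mu-\nu)\le I$.

For the lower bound, (22) first gives

$$\iint_{\Lambda<x<2\Lambda}|U|\le2I+2\pi\Lambda F.$$

We carry this estimate to the left. Let $x_0=1.02$, and let $\mathcal S$ be the sector $|\arg(z-x_0)|\le\pi/k$. Take a smooth function $\chi$ with values in $[0,1]$, equal to $1$ below $1$ and to $0$ above $2$. Put

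$$\psi(z)=\chi(x/\Lambda)\,\big[\operatorname{Im}\,(z-x_0)^k\big]^2\,1_{\mathcal S}(z).$$

This function is nonnegative, compactly supported and $C^{1,1}$. It vanishes on the real axis, so

$$\iint U\,\nabla^2\psi=2\pi\int\psi\,d\mu\ge0.$$

On $\mathcal S\cap\{x\le\Lambda\}$ we have $\nabla^2\psi=2k^2|z-x_0|^{2k-2}$. Everywhere, $|\nabla^2\psi|\le C_k\Lambda^{2k-2}$. Using $|U|=2U^+-U$, we conclude that

$$\iint_{\mathcal S\cap\{1.03\le x\le2\Lambda\}}|U|\le C_k\Lambda^{2k-2}(I+\Lambda F).\tag{23}$$

Finally let

$$\varphi=\phi(x)\,\chi(x/\Lambda)\,\chi_1\big(y/(x-x_0)\big).$$

Here $\chi_1$ is a smooth cutoff with values in $[0,1]$ and $\chi_1(0)=1$, chosen so that $\varphi$ is supported in $\mathcal S$. Then $0\le\varphi\le\phi$ and $|\nabla^2\varphi|\le C_k$. Also $\int(\phi-\varphi)\,d\nu\le CF$. Hence

$$\int\phi\,d(\mu-\nu)\ge\frac1{2\pi}\iint U\,\nabla^2\varphi-CF.$$

Equation (23) completes the proof. ∎

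## Appendix D. Proof of Theorem 3

Choose $\omega$ as in (18), and $s$ as at the end of Section 5.6. On the gap event, (20) gives, with probability arbitrarily close to one,

$$\lambda_v-\lambda_u\ge c/\tau\qquad\text{for all }u\in X_1\setminus\{v\}.$$

By (18), exactly one eigenvalue has real part near $\lambda_v$. Since $M$ is real, this eigenvalue is real and simple. From now on set $z=\lambda_{\max}$.

Here $\mathcal E\le N^{-0.41}$ and $N\mathfrak t\le N^{0.09}$. By (11), with high probability $X_2$ is empty, no two defects are adjacent, and $\sum_{u\in X}W_u\le N^{-0.4}$.

Let $r$ be the eigenvector. Define $f$ by setting the second family in (13) to zero. Then all rows of (13) and (14) vanish. Let $\mathfrak f$ be the largest value of $|f|$ on links leaving $X$. For $u\in X$,

$$|f_{u\to j}|\le2|r_u|+\mathfrak fW_u,\qquad|h_u||r_u|\le\mathfrak fW_u.$$

The first inequality gives $\mathfrak f\le3\max_{u\in X}|r_u|$. The second, together with Lemma 3, shows that this maximum is attained at $v$. Normalise $r_v=1$. Then $|r_u|$ and $|f_{u\to j}|$ are at most $N^{-0.39}$ for every other defect $u$.

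For $u\notin X$, the same equations give

$$|r_u|\le g_u\sum_\Gamma g(\Gamma)\,|f_{\text{first link of }\Gamma}|,$$

where the sum runs over walks from $X$ to $u$ that do not return to $X$.

Since the variance is finite, $\vartheta\le C/\tau$. By Lemma 2, walks of length $\ell<\ell_0$ from a given node $u'$ have expected total weight at most $Cd_{u'}(C/\tau)^\ell$, including the final factor $g_u$. Longer walks are covered by (10). The defects other than $v$ therefore contribute at most $N^{-1/4}$ in $\ell^1$, with high probability.

The expected number of nodes with $\Phi_u>s$ is bounded. The following estimates concern the graph alone, so by Markov's inequality they hold at $v$:

- Walks from $v$ of length at least three have total weight $O_{\mathbb P}(1/\tau)$.
- Walks of length two have total weight $O_{\mathbb P}(1)$, and each has weight $O(\tau^{-2})$.
- With high probability these two-step walks have distinct endpoints, since the expected number of 4-cycles through $v$ is $O(d_v^2/N)$.
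- $Q_v=O_{\mathbb P}(1)$.

Hence $r$ has vanishing $\ell^2$ norm outside $v$ and its neighbours. On the neighbours,

$$r_j=G_{j\to v}J_{jv}+f_{j\to v},\qquad\sum_j|f_{j\to v}|\le3W_v,\qquad\sum_j|G_{j\to v}-1/z|^2\le CQ_v/\tau^2.$$

This proves the approximation of $r$. The participation ratio follows because $\lambda_{\max}^2/\Phi_v\to1$ and $\sum_j|J_{jv}/\lambda_{\max}|^4=O(\tau^{-2})$. ∎

## References

[1] R. M. May, *Nature* **238**, 413 (1972).

[2] G. J. Rodgers and A. J. Bray, *Phys. Rev. B* **37**, 3557 (1988).

[3] G. Biroli and R. Monasson, *J. Phys. A* **32**, L255 (1999).

[4] G. Semerjian and L. F. Cugliandolo, *J. Phys. A* **35**, 4837 (2002).

[5] M. Krivelevich and B. Sudakov, *Combin. Probab. Comput.* **12**, 61 (2003).

[6] J. Alt, R. Ducatez and A. Knowles, Poisson statistics and localization at the spectral edge of sparse Erdős–Rényi graphs, arXiv:2106.12519.

[7] E. Hiesmayr and T. McKenzie, The spectral edge of constant degree Erdős–Rényi graphs, arXiv:2309.11007.

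[8] F. Chung, L. Lu and V. Vu, *Proc. Natl. Acad. Sci. USA* **100**, 6313 (2003).

[9] T. Buc-d'Alché and A. Knowles, Semilocalization for inhomogeneous random graphs, arXiv:2604.11682.

[10] A. M. Mambuca, C. Cammarota and I. Neri, *Phys. Rev. E* **105**, 014305 (2022).

[11] P. Valigi, I. Neri and C. Cammarota, *J. Phys. Complex.* **5**, 015017 (2024).

[12] L. Giammanco, P. Valigi and C. Cammarota, Spectral properties and phase diagrams of sparse antagonistic random matrices with diagonal disorder and Jacobian-like structure, arXiv:2606.25925.

[13] P. Valigi, J. W. Baron, I. Neri, G. Biroli and C. Cammarota, Eigenvalue spectral tails and localization properties of asymmetric networks, arXiv:2507.20225.

[14] F. L. Metz, I. Neri and T. Rogers, *J. Phys. A* **52**, 434003 (2019).

[15] N. Anantharaman, Some relations between the spectra of simple and non-backtracking random walks, arXiv:1703.03852.

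[16] F. Benaych-Georges, C. Bordenave and A. Knowles, Spectral radii of sparse random matrices, arXiv:1704.02945.

[17] B. D. McKay, Subgraphs of random graphs with specified degrees, *Congr. Numer.* **33**, 213 (1981).
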